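# Ideal nonreciprocal entanglement of molecular vibrations and its optimal growth with the number of molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an additive constant, the largest stationary entanglement that one laser can create between two groups of molecular vibrations in a plasmonic cavity, and we show that it can be made perfectly nonreciprocal. Our device contains a plasmonic mode, an auxiliary cavity and a spinning whispering-gallery-mode (WGM) resonator. For any nonzero Sagnac-Fizeau shift, the drives can be balanced so that backward driving gives an exact product state of the nonlinear master equation. Under forward driving, in the linearized theory, the logarithmic negativity of $N$ molecules grows as $\frac14\ln N$, reaches a plateau set by vibrational damping, and finally grows as $\frac16\ln N$. It is unbounded at every temperature. No passive optical circuit driven by one laser improves on this law by more than a constant. An explicit working point gives a negativity of $0.217$ at 312 K.

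## I. Introduction

Molecular vibrations in a plasmonic gap couple to light through the optomechanical interaction [1]. Their frequencies reach tens of terahertz, so they are almost unexcited at room temperature, and the coupling of $N$ molecules grows as $\sqrt N$. This makes them candidates for collective quantum states under ambient conditions.

Rotation offers a way to make such states directional. The Sagnac-Fizeau effect splits the counterpropagating modes of a spinning resonator, by tens of megahertz in the experiment of Ref. [2]. Jiao *et al.* proposed using this splitting to entangle light and motion for one input direction only [3]. Recent work extends nonreciprocal entanglement to other platforms [4,5].

Huang *et al.* predicted entanglement between two groups of molecules [6]. They reported a logarithmic negativity of $0.018$, and at their working point the entanglement disappears above $0.003$ thermal phonons. Later proposals add a parametric amplifier, a structured reservoir or intermolecular coupling [7–9]. The Markovian values in Ref. [8] are near $0.01$. Photon-vibration entanglement can be much larger, reaching $1.05$ in Ref. [10].

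Our starting point is the work of Berinyuy *et al.* [11]. They combined molecules, a spinning resonator and an auxiliary cavity, and found numerically a nonreciprocal vibration-vibration entanglement that increases with $N$. Their scheme uses a Sagnac shift of 3 THz, which requires a rim speed of order $10^6$ m/s. It also uses a non-Hermitian hopping term, which leads to an unphysical covariance matrix (Sec. III B). To our knowledge, no earlier work establishes unbounded growth with $N$ or an optimal growth law for this single-laser setting.

We study a Hermitian device with three features: (i) its contrast ratio equals one for any nonzero rotation speed, (ii) its forward entanglement is unbounded in $N$ at every temperature, and (iii) this entanglement is optimal among passive circuits up to an additive constant.

Several ingredients are known. A far red-detuned cavity softens a mechanical spring and can squeeze it transiently [12]. Cooling a dressed oscillator gives stationary squeezing [13]. Two optical resonances can form a stable stiff spring [14], even with one laser [15]. Interference can keep a driven cavity empty [16]. Our contributions are the stationary working points, the matching bound, and their combination with exact one-way operation.

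Section II presents the model. Section III treats stability, entanglement and nonreciprocity, and Sec. IV concludes.

## II. Model and dynamics

### A. Hamiltonian of the system

The molecules $b_j$ couple to a plasmonic mode $a_1$. This mode couples to an auxiliary cavity $a_2$ and to both traveling modes $c_\pm$ of the spinning resonator. In the frame of the laser, with $\hbar=1$,

$$
\begin{aligned}
H={}&\Delta_1^0a_1^\dagger a_1+\Delta_2a_2^\dagger a_2+J(a_1^\dagger a_2+a_2^\dagger a_1)+\sum_{j=1}^N\big[\omega_mb_j^\dagger b_j+g\,a_1^\dagger a_1(b_j+b_j^\dagger)\big]\\
&+\sum_\pm\big[\delta_\pm c_\pm^\dagger c_\pm+J_w(a_1^\dagger c_\pm+c_\pm^\dagger a_1)\big]+i(\mathcal E_1a_1^\dagger+\mathcal E_wc_d^\dagger-\text{H.c.}).
\end{aligned}\tag{1}
$$

Here $\delta_\pm=\delta\mp\Delta_F$, and $\Delta_F$ is the Sagnac-Fizeau shift. Forward input means $d=+$ and backward input means $d=-$. Nothing else depends on the input direction.

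The modes $a_1,a_2,c_\pm$ decay into vacuum with amplitude rates $\kappa_1,\kappa_2,\kappa_w>0$. Each molecule decays at rate $\gamma>0$ into a bath of occupation $\bar n$, and we write $\sigma=\bar n+\frac12$. As in Refs. [6,11], we divide the molecules into two groups,

$$
B_1=\frac1{\sqrt M}\sum_{j\le M}b_j,\qquad B_2=\frac1{\sqrt{N-M}}\sum_{j>M}b_j ,
$$

and denote their logarithmic negativity by $E$. We take $N$ even and set $\omega_m=1$ in all derivations.

### B. Quantum Langevin equations

Only the bright mode $B=\sum_jb_j/\sqrt N$ couples to light. The orthogonal vibrational modes stay thermal and uncorrelated with it. Let $\alpha=\langle a_1\rangle$ and $G=g\sqrt N|\alpha|$. After absorbing the phase of $\alpha$, the fluctuation quadratures $q,p$ of $B$ obey

$$
\dot q=p-\gamma q+\xi_q,\qquad \dot p=-q-\gamma p-2Gx_1+\xi_p,\qquad
\delta\dot{\mathbf a}=-\Lambda\,\delta\mathbf a-i\sqrt2\,Gq\,\mathbf e_1+\text{noise}.\tag{2}
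$$

The vector $\delta\mathbf a$ collects the optical modes, $\mathbf e_1$ selects the plasmon, and $x_1=(\delta a_1+\delta a_1^\dagger)/\sqrt2$. The noises $\xi_q,\xi_p$ are white and uncorrelated, with symmetrized strength $2\gamma\sigma$. The matrix $\Lambda$ contains the shifted detuning $\Delta_1=\Delta_1^0-2G^2/(1+\gamma^2)$.

A *passive circuit* is any finite system of the form (2) with vacuum inputs, in which $\Lambda$ has eigenvalues of positive real part and $\Lambda+\Lambda^\dagger\ge2\kappa_1\mathbf e_1\mathbf e_1^\dagger$. This class contains our device. It also allows any number of further cavities, with reciprocal or nonreciprocal couplings that involve no gain.

Define $\chi(s)=\mathbf e_1^\dagger(s+\Lambda)^{-1}\mathbf e_1$, and write $\bar f(s)=f(s^*)^*$ for any function $f$. For our device,

$$
\frac1{\chi(s)}=s+\kappa_1+i\Delta_1+\frac{J^2}{s+\kappa_2+i\Delta_2}+\sum_\pm\frac{J_w^2}{s+\kappa_w+i\delta_\pm}.
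$$

In the Laplace domain the optical force is $-2Gx_1=\Sigma q+F$. The response $\Sigma$ and the symmetrized spectrum $S_F$ of the noise $F$ are

$$
\Sigma=2iG^2(\chi-\bar\chi),\qquad S_F(\nu)=2G^2\,\mathrm{Re}\,[\chi(i\nu)+\chi(-i\nu)],\qquad \int\frac{d\nu}{2\pi}S_F=2G^2.\tag{3}
$$

With $D(s)=(s+\gamma)^2+1-\Sigma(s)$, Eq. (2) gives

$$
q=\frac{(s+\gamma)\xi_q+\xi_p+F}{D},\qquad p=\frac{(s+\gamma)(\xi_p+F)-(1-\Sigma)\xi_q}{D}.\tag{4}
$$

The characteristic polynomial of the drift matrix is $D$ times that of the uncoupled optical modes. The system is therefore stable exactly when $D$ has no zero with $\mathrm{Re}\,s\ge0$.

To evaluate variances we use the moments $I_k=\int\frac{d\nu}{2\pi}\,\nu^{2k}/|P(i\nu)|^2$ of a stable monic polynomial $P=\sum_{k=0}^nP_ks^k$. They are the variances of the derivatives of the solution of $P(d/dt)\phi=$ unit white noise. The Lyapunov equation for this process reads

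$$
\sum_{k\equiv j\ (\mathrm{mod}\ 2)}(-1)^{(k-j)/2}P_k\,I_{(j+k)/2}=\tfrac12\delta_{j,n-1},\qquad j=0,\dots,n-1,\tag{5}
$$

and determines $I_0,\dots,I_{n-1}$.

Finally, let $v\le u$ be the eigenvalues of the covariance matrix of $B$, and let $f=M/N$. A common phase rotation of all molecules diagonalizes this matrix. The diagonal blocks for $B_1,B_2$ are then $f\,\mathrm{diag}(v,u)+(1-f)\sigma\mathbb 1$ and the same expression with $f\to1-f$. The off-diagonal block is $\sqrt{f(1-f)}\,\mathrm{diag}(v-\sigma,u-\sigma)$. The standard two-mode formula [17] gives $E=\max(0,-\ln2\zeta)$, where $\zeta^2$ is the smaller root of

$$
x^2-Wx+uv\sigma^2=0,\qquad W=uv+\sigma^2+4f(1-f)(u-\sigma)(\sigma-v).\tag{6}
$$

At $M=N/2$ the roots are $\sigma v$ and $\sigma u$. As expected for a beam splitter [18],

$$
E_{N/2}=\max\big[0,-\tfrac12\ln(4\sigma v)\big].\tag{7}
$$

## III. Results and discussion

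Our results involve two dimensionless scales,

$$
\varepsilon=\sqrt{\frac{\gamma(2\bar n+1)}{\omega_m}+\frac{\kappa_1\omega_m}{4G^2}},\qquad
v_*=\min\Big\{\frac14,\ \varepsilon,\ \Big(\frac{\omega_m}{G}\Big)^{2/3}\Big\}.\tag{8}
$$

**Result 1 (attainable entanglement).** For each value of $\kappa_1/\omega_m$ there is an $\varepsilon_0>0$ with the following property. Whenever $\varepsilon\le\varepsilon_0$, the device has a stable forward working point at which, for $M=N/2$,

$$
E\ge\tfrac12\ln\frac1{8\sigma v_*}.\tag{9}
$$

In addition, for any fixed $\gamma$, temperature and $|\alpha|$, it attains $E\ge\frac16\ln N-O(1)$ as $N\to\infty$.

**Result 2 (ceiling).** If $\gamma\le\omega_m/16$, then every stable passive circuit obeys, for every $M$,

$$
E\le\max\Big(0,\ \tfrac12\ln\frac1{\sigma v_*}\Big).\tag{10}
$$

**Result 3 (ideal nonreciprocity).** For every $\Delta_F\ne0$, Result 1 can be realized with drives for which the backward steady state is a product over all modes. This backward statement holds without linearization.

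The bounds (9) and (10) differ by $\frac12\ln8\approx1.04$. We first analyze the two-cavity circuit with $J_w=0$, and restore the spinning resonator in Sec. III C.

### A. Stability analysis

**Soft spring.** A far red-detuned plasmon cancels almost all of the molecular restoring force, and the auxiliary cavity cools the resulting slow mode. We choose

$$
\Delta_1=\frac{4G^2}{1-\varepsilon^2},\qquad \Delta_2=\varepsilon,\qquad \kappa_2=\frac\varepsilon2,\qquad J^2=\varepsilon^3\Delta_1.\tag{11}
$$

Equation (8) implies $\gamma\le\varepsilon^2$ and $\kappa_1/\Delta_1\le\varepsilon^2$. We let $\varepsilon\to0$, and the constants in the estimates below depend only on $\kappa_1$.

Write $1/\chi=i\Delta_1(1+\eta)$, where

$$
\eta(s)=\frac1{i\Delta_1}\Big[s+\kappa_1+\frac{J^2}{s+\kappa_2+i\Delta_2}\Big].
$$

For $\mathrm{Re}\,s\ge0$ we have $|\eta|\le|s|/\Delta_1+3\varepsilon^2$ and $|1+\eta|\ge\kappa_1/\Delta_1$. Set $s=\varepsilon z$ and $Q(z)=z^2+z+\frac54$. The identity $(1+\eta)^{-1}=1-\eta+\eta^2/(1+\eta)$ gives

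$$
\Sigma=(1-\varepsilon^2)\Big[1+\frac{\varepsilon^2}{Q(z)}+R\Big],\qquad
R=\frac12\Big[\frac{\eta^2}{1+\eta}+\frac{\bar\eta^2}{1+\bar\eta}\Big].\tag{12}
$$

Assume $3\varepsilon^2\le\frac14$. For $|s|\le\Delta_1/4$ we have $|\eta|\le\frac12$, so $|R|\le2(|s|/\Delta_1+3\varepsilon^2)^2$. For $|s|>\Delta_1/4$ we have $|\eta|\le2|s|/\Delta_1$, so $|R|\le4|s|^2/(\kappa_1\Delta_1)$. In both ranges $R=O(\varepsilon^2)(|s|^2+\varepsilon^2)$. Hence

$$
\frac D{\varepsilon^2}=\frac{P_{\rm soft}(z)}{Q(z)}+O(\varepsilon)(1+|z|^2),\qquad
P_{\rm soft}=z^4+z^3+\tfrac94z^2+z+\tfrac14.\tag{13}
$$

The first column of the Routh array of $P_{\rm soft}$ is $1,1,\frac54,\frac45,\frac14$, so this polynomial is stable. It follows that $|P_{\rm soft}/Q|\ge c(1+|z|^2)$ on the closed right half-plane, for some $c>0$. There we have, uniformly,

$$
D=\varepsilon^2\,\frac{P_{\rm soft}}{Q}\,[1+O(\varepsilon)].
$$

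The working point (11) is thus stable for small $\varepsilon$.

**Stiff spring.** Now a blue-detuned plasmon traps the vibration. With $\lambda=G^{2/3}/2$, we choose

$$
\Delta_1=-8\lambda,\qquad \Delta_2=0,\qquad \kappa_2=\lambda,\qquad J=3\lambda.\tag{14}
$$

Introduce $\tilde q=\sqrt\lambda\,q$, $\tilde p=p/\sqrt\lambda$ and the time $\lambda t$. The coupling $G$ becomes $\sqrt8$, the bare spring constant becomes $\lambda^{-2}$, and the rates $\gamma,\kappa_1$ are divided by $\lambda$.

As $\lambda\to\infty$, the drift matrix converges to one with characteristic polynomial

$$
\begin{aligned}
P_{\rm stiff}&=z^2\big[(z^2+z+9)^2+64(z+1)^2\big]+256(z+1)^2\\
&=z^6+2z^5+83z^4+146z^3+401z^2+512z+256.
\end{aligned}\tag{15}
$$

Its Routh column is $1,\ 2,\ 10,\ 117,\ 105.6,\ 177.2,\ 256$. By continuity, the working point (14) is stable for large $G$.

### B. Nonreciprocal entanglement analysis

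**Dependence on the partition.** The smaller root in Eq. (6) decreases as $W$ increases. If $(u-\sigma)(\sigma-v)\ge0$, then $E$ is largest at $M=N/2$. Otherwise $\zeta^2\ge\min(uv,\sigma^2)$, and the uncertainty relation $uv\ge\frac14$ forces $E=0$ for all $M$. The equal partition is therefore always optimal. Moreover, $\zeta^2\le2uv\sigma^2/W\le\sigma v/[2f(1-f)]$, so any other fixed fraction $f$ costs only an additive constant.

Equation (6) also applies to the model of Ref. [11], where $E$ is reported to have a *minimum* at $M=N/2$. By the argument above, this is possible only if $uv<\frac14$.

The cause is the hopping $J_1a_1^\dagger a_2+J_2a_2^\dagger a_1$, used there with independent vacuum noises. The substitution $a_2\to\sqrt{J_2/J_1}\,a_2$ makes the hopping Hermitian, but multiplies the auxiliary noise variance by $J_1/J_2=0.3$. Both input quadratures then lie below the vacuum level. The vibration-vibration values of Ref. [11] therefore cannot serve as a physical benchmark.

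**Derivation of Result 1.** At the soft point, Eq. (4) gives the momentum variance

$$
V_{pp}=\int\frac{d\nu}{2\pi}\,\frac{(\nu^2+\gamma^2)(2\gamma\sigma+S_F)+2\gamma\sigma|1-\Sigma|^2}{|D|^2}.\tag{16}
$$

By Eq. (13), $|D(i\nu)|$ is bounded below by a constant times $\nu^2+\varepsilon^2$. We treat three contributions.

- *The term containing $1-\Sigma$.* For $|\nu|\le\Delta_1/4$, Eq. (12) gives $|1-\Sigma|=O(\varepsilon^2+\nu^2/\Delta_1^2)$. Elsewhere $|\chi|\le1/\kappa_1$ gives $|1-\Sigma|=O(\Delta_1)$. Since $2\gamma\sigma\le\varepsilon^2$, this term contributes $O(\varepsilon^3)$.
- *The remaining term for $|\nu|>\Delta_1/4$.* The sum rule in Eq. (3) bounds it by $O(G^2/\Delta_1^2+\varepsilon^2/\Delta_1)=O(\varepsilon^2)$.
- *The remaining term for $|\nu|\le\Delta_1/4$.* Here $\mathrm{Re}\,\chi=\mathrm{Re}(1/\chi)/(\Delta_1^2|1+\eta|^2)$ with $|\eta|\le\frac12$. At $\nu=\varepsilon x$, the ratio $(2\gamma\sigma+S_F)/\varepsilon^2$ is therefore uniformly bounded. It converges pointwise to $1+(x^2+\frac54)/(2|Q(ix)|^2)$.

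Since $|Q(ix)|^2=x^4-\frac32x^2+\frac{25}{16}$, dominated convergence gives

$$
\frac{V_{pp}}\varepsilon\to\int\frac{dx}{2\pi}\frac{x^6-x^4+\frac{35}{16}x^2}{|P_{\rm soft}(ix)|^2}=\frac{51}{32}.\tag{17}
$$

The last step uses the solution $(I_0,\dots,I_3)=(\frac52,\frac12,\frac12,1)$ of Eq. (5).

At the stiff point, the rescaled vibrational noises have strengths $2\gamma\sigma$ and $2\gamma\sigma/\lambda^2$. In the limit $\lambda\to\infty$, Eqs. (3) and (4) give the optical contribution to the variance of $\tilde q$ as

$$
288\int\frac{dx}{2\pi}\frac{x^4+47x^2+145}{|P_{\rm stiff}(ix)|^2}=0.8522\ldots
$$

Here Eq. (5) is solved by

$$
(I_0,\dots,I_5)=\frac{(6865/256,\ 65,\ 256,\ 2048,\ 83968,\ 6213632)}{2433024}.
$$

The solution of a stable Lyapunov equation is continuous in the drift and linear in the diffusion. Therefore, as $G\to\infty$,

$$
V_{qq}=\big[1.7044\ldots+O(\gamma\sigma)+o(1)\big]\,G^{-2/3}.\tag{18}
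$$

Small $\varepsilon$ implies small $\gamma\sigma$ and large $G$, so both working points are available. Since $v\le\min(V_{qq},V_{pp})$, the better of the two has $v<2v_*$. Equation (7) then yields Eq. (9). For arbitrary fixed $\gamma\sigma$, Eq. (18) gives $v=O(N^{-1/3})$, which proves the last claim of Result 1.

**Derivation of Result 2.** By Eq. (7) and the optimality of $M=N/2$, it suffices to show that $v\ge v_*/4$.

Let $X=q\cos\theta+p\sin\theta$ be the quadrature of variance $v$, and put $\tau=|\cot\theta|$. For real $s>0$, write $s'=s+\gamma$. We use three inequalities.

*Passivity.* With $\psi=(s+\Lambda)^{-1}\mathbf e_1$, we have $\mathrm{Re}\,\chi=\mathrm{Re}\,\psi^\dagger(s+\Lambda)\psi\ge s|\chi|^2$. Hence $|\mathrm{Im}\,\chi|\le1/(2s)$ and $|\Sigma|\le2G^2/s$. Stability requires $D(s)>0$, so

$$
0<D(s)\le s'^2+1+2G^2/s.\tag{19}
$$

*Commutators.* Stationarity gives $\langle X(t)X(0)\rangle=\int e^{-i\nu t}\mu(d\nu)$, where $\mu$ is a positive measure of mass $v$. The Laplace transform of $i\langle[X(t),X(0)]\rangle$ is then $\int2\nu\,\mu(d\nu)/(s^2+\nu^2)$, whose modulus is at most $v/s$.

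By the regression theorem and the response functions in Eq. (4), the same transform equals $(1-\Sigma\sin^2\theta)/D$. Eliminating $\Sigma$, we obtain

$$
v\ge s\sin^2\theta\,\Big|1+\frac{\tau^2-s'^2}{D}\Big|.\tag{20}
$$

For $\sin\theta=0$, the right side is understood as $s/D$.

*Noise.* The condition on $\Lambda+\Lambda^\dagger$ lets us separate an independent loss port of rate $\kappa_1$ on the plasmon. Its phase quadrature enters the optical equation in the same way as $q$. It thus acts as a displacement noise of strength $\kappa_1/(4G^2)$, which $\Sigma$ converts into a force.

Independent inputs add their variances. An input with response kernel $h(t)$ contributes its strength times $\int_0^\infty h^2dt$. By the Cauchy-Schwarz inequality, this integral is at least $2s\,\hat h(s)^2$, where $\hat h$ is the Laplace transform. Keeping only this port and $\xi_p$, we find

$$
v\ge2s\Big[2\gamma\sigma+\frac{\kappa_1\Sigma^2}{4G^2}\Big]\frac{(\cos\theta+s'\sin\theta)^2}{D^2}.\tag{21}
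$$

Now put $e=\min(\varepsilon,\frac14)$, so that $\gamma\le e^2\le e/4$. Let $s_*=[4\max(G,1)^2]^{1/3}$. Then $1/(2s_*)\ge v_*/4$, and at $s=s_*$ the right side of Eq. (19) is at most $2s_*^2$. There are three cases.

1. *$\tau\ge s_*+\gamma$.* Take $s=s_*$ in Eq. (20). Using $D\le2s_*^2$ and $2s_*^2-s'^2\ge1$, we obtain
$$
v\ge s_*\sin^2\theta\,\frac{1+\tau^2}{2s_*^2}=\frac1{2s_*}.
$$

2. *$0.55e\le\tau\le s_*+\gamma$.* Take $s=\tau-\gamma$ in Eq. (20), which gives $v\ge(\tau-\gamma)/(1+\tau^2)$. This function of $\tau$ first rises and then falls, so its minimum lies at an endpoint. The two endpoint values are at least $0.29e$ and $1/(2s_*)$.

3. *$\tau\le0.55e$.* Here $\sin^2\theta>0.98$. Suppose that $v<e/4$, and take $s=e$, so that $e\le s'\le1.25e$. Equation (20) requires $(s'^2-\tau^2)/D>0.74$. It follows that
$$
\Sigma=1+s'^2-D>1-0.36s'^2>0.96,\qquad \frac{s'-\tau}{D}>\frac{0.74}{1.8e}.
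$$
The bracket in Eq. (21) is then at least $0.92e^2$. Since $|\cos\theta+s'\sin\theta|\ge|\sin\theta|(s'-\tau)$, we get
$$
v\ge2e\,(0.92e^2)(0.98)\Big(\frac{0.74}{1.8e}\Big)^2>0.3e,
$$
which is a contradiction.

In every case $v\ge v_*/4$, and Result 2 follows.

**Growth with the number of molecules.** At fixed plasmon photon number, $G\propto\sqrt N$. With the circuit retuned for each $N$, Eqs. (9) and (10) give three regimes.

| Limiting effect | $v_*$ | Optimal $E$, up to $O(1)$ |
|---|---|---|
| Plasmon loss | $\sqrt{\kappa_1\omega_m}/(2G)$ | $\frac14\ln N$ |
| Vibrational damping | $\sqrt{2\gamma\sigma/\omega_m}$ | independent of $N$ |
| Finite spring stiffness | $(\omega_m/G)^{2/3}$ | $\frac16\ln N$ |

The material parameters of Ref. [11] are $\kappa_1=0.3$, $\gamma=10^{-4}$ and $\bar n=0.01$, the last corresponding to 30 THz at 312 K. For these values the crossovers lie near $G=27$ and $G=10^3$. The leading-order formula (17) places the soft-spring plateau at $E\approx1.7$.

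Strong coupling alone does not produce this entanglement. For $J=0$ and $\gamma\to0$, Eq. (5) gives $v=V_{pp}=(1+\kappa_1^2+\Delta_1^2)/(4\Delta_1)>\frac12$ at every stable point (cf. Ref. [19]). The auxiliary cavity is essential.

**A finite working point.** Keep the material parameters above and take

$$
G=1.5,\qquad \Delta_1=9.5,\qquad J=0.3,\qquad \Delta_2=0.25,\qquad \kappa_2=0.1 .
$$

Equation (3) gives

$$
\begin{aligned}
\Pi&=s^4+0.8s^3+90.7125s^2+18.1835s+6.13565,\\
\Sigma&=(85.5s^2+17.1s+5.99625)/\Pi,\\
S_F&=9\,(0.3\nu^6+27.0255\nu^4-1.81141\nu^2+0.188671)/|\Pi(i\nu)|^2 .
\end{aligned}
$$

To the digits shown, the characteristic polynomial is

$$
\Pi D=s^6+0.8002s^5+91.71266s^4+19.00164s^3+11.35179s^2+1.084727s+0.139400 .
$$

Its Routh column is $1,\ 0.80,\ 68.0,\ 18.9,\ 6.10,\ 0.65,\ 0.14$, so the point is stable. Equation (5) gives

$$
(I_0,\dots,I_5)=(5.506,\ 0.125873,\ 0.0072195,\ 0.00080364,\ 0.0092968,\ 0.84452).
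$$

Inserting these moments in Eq. (16), we find $V_{pp}=0.3166+5.1\times10^{-4}(2\bar n+1)$. Hence $E\ge0.217$ at 312 K, and the entanglement persists at least up to $\bar n=0.28$, which is above 900 K.

This negativity is more than ten times the value reported in Ref. [6], and the tolerated thermal occupation is about ninety times larger. The coupling $G$ is also several times larger than the one used there.

### C. Switchable nonreciprocity

We now restore $J_w>0$ and derive Result 3. Eliminating the other optical amplitudes from the mean-field equations gives

$$
\frac{\alpha}{\chi(0)}=\mathcal E_1-\frac{iJ_w\mathcal E_w}{\kappa_w+i\delta_d}.
$$

We balance the two drives by choosing

$$
\mathcal E_w=\frac{\kappa_w+i\delta_-}{iJ_w}\,\mathcal E_1.\tag{22}
$$

The net drive on the plasmon is then

$$
\mathcal E_{\rm backward}=0,\qquad \mathcal E_{\rm forward}=-\frac{2i\Delta_F}{\kappa_w+i\delta_+}\,\mathcal E_1.\tag{23}
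$$

**Backward input.** In the full nonlinear master equation, displace $c_-$ by $\mathcal E_w/(\kappa_w+i\delta_-)$. Equation (22) makes all drive terms cancel. The remaining Hamiltonian conserves the total photon number. Its mean therefore decays at least as fast as $e^{-2\kappa_{\min}t}$, where $\kappa_{\min}=\min(\kappa_1,\kappa_2,\kappa_w)$.

At late times, any initial state with finite mean photon number is thus arbitrarily close in trace norm to one with the displaced optical modes in vacuum. Such a state stays in optical vacuum. The optomechanical term vanishes on it, and the molecules relax independently to equilibrium.

Since the evolution contracts trace distance, the system converges to a unique product state. The mode $c_-$ is coherent, the other optical modes are empty, and the molecules are thermal. Every backward entanglement measure vanishes, at every temperature and for every $g$ and $N$.

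**Forward input.** Take any stable working point of Sec. III B. For $\Delta_F\ne0$, Eq. (23) lets us choose $\mathcal E_1$ to produce the required $\alpha$. We choose $\Delta_1^0$ to produce the required $\Delta_1$.

At $J_w=0$, the linearized drift is the direct sum of the stable two-cavity drift and that of the damped modes $c_\pm$. For small $J_w>0$ it remains stable, and the covariance matrix depends continuously on $J_w$. The strict inequality $v<2v_*$ is therefore preserved, and so are Eq. (18) and the finite example, to any prescribed accuracy. This proves Result 3.

Whenever the forward negativity is positive, the bidirectional contrast ratio is

$$
\mathcal C=\frac{|E_{\rm forward}-E_{\rm backward}|}{E_{\rm forward}+E_{\rm backward}}=1 .
$$

Reversing the rotation interchanges $\delta_+$ and $\delta_-$. It therefore interchanges the entangled and separable directions, with no change to the drives.

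The same argument applies to every stable working point of the two-cavity circuit and to every pair of its modes. In particular, the photon-vibration entanglement of Ref. [10] can be given unit contrast with arbitrarily small loss.

The nonreciprocity acts through interference of the pump. Equation (23) shows that the Sagnac shift needs only to be comparable to the WGM linewidth $\kappa_w$, which can be in the megahertz range. A slower rotation or a smaller $J_w$ requires stronger and more precisely balanced drives.

## IV. Conclusion

We have found the optimal stationary vibration-vibration entanglement of a single-laser molecular optomechanical system, up to an additive constant. One auxiliary cavity attains it, and no larger passive circuit improves the growth law. A spinning resonator confines this entanglement to one input direction for any nonzero rotation speed, while the opposite direction gives an exact product state.

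The forward results belong to the linearized theory used in Refs. [6,11], which corresponds to large $|\alpha|$ at fixed $G$. They describe a locally stable mean-field branch, and other branches may coexist with it. They also require large detunings. The finite example already has $\Delta_1=9.5\,\omega_m$, and for 30 THz vibrations the later asymptotic regimes lie beyond the optical range. Those regimes are statements about the model and are not an experimental design.

The ceiling does not cover multitone driving [20], squeezed inputs or direct intermolecular coupling. The exact additive constant remains open, as do the corresponding optimum for photon-vibration entanglement and the nonlinear corrections in the forward direction.
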